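\documentclass{amsart}

\usepackage[nobysame]{amsrefs}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{Vol}\,}
\newcommand{\re}{\mathrm{Re}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The packing density of the $n$-dimensional $\ell_p$ ball for $p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Elkies, Odlyzko and Rush showed in 1991 that for every $p>2$ the packing
density of the $n$-dimensional $\ell_p$ ball exceeds the Minkowski--Hlawka
bound $2^{-n}$ by an exponential factor. No such improvement has been known
for any $1\leq p\leq 2$, where their method is obstructed by the positive
definiteness of $e^{-|t|^p}$. We prove that there is a $p_0<2$ such that for
every $p_0<p<2$ congruent $\ell_p$ balls can be packed with density at least
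$2^{-n}e^{c_pn}$, where $c_p>0$ and $n$ is large. An exponential improvement
also holds for a large class of perturbations of the Euclidean ball, centrally
symmetric or not. We use a Gilbert--Varshamov construction in which the
orientation of each body is correlated with its position.
\end{abstract}

\maketitle

\section{Introduction}
A {\em packing} with a convex body $K\subset\R^n$ is a collection of congruent
copies of $K$ no two of which share an interior point. The largest fraction of
space that such a collection can occupy is the {\em packing density}
$\delta(K)$. The copies may be rotated. We refer to Rogers \cite{Rogers} for
the precise definition of density.

If $K$ is centrally symmetric, then $\delta(K)\geq 2^{-n}$, and by the
Minkowski--Hlawka theorem \cite{Hl1943} a lattice packing achieves this. It is
a basic problem to decide for which bodies the base $1/2$ can be increased.
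For the Euclidean ball $B^n$ all known improvements, including Klartag's bound
$cn^22^{-n}$ \cite{Kl2025}, are subexponential. The upper bounds are far away:
the latest, due to Zubrilina \cite{Zu2026}, is
$\limsup\delta(B^n)^{1/n}<\sqrt{e/2\pi}=0.657\ldots$

The standard family on which this problem has been tested is that of the balls
$$B_p^n=\{x\in\R^n: |x_1|^p+\dots+|x_n|^p\leq 1\},\qquad p\geq 1.$$
Rush and Sloane \cite{RS1987} obtained an exponential improvement for integers
$p\geq 3$, and Elkies, Odlyzko and Rush \cite{EOR1991} for all real $p>2$. The
range between the cross-polytope $B_1^n$ and the Euclidean ball has resisted.
Sah, Sawhney, Stoner and Zhao \cite{SSSZ2020}*{Section 3.2} record that the
exponent has not been improved for any $1\leq p<2$, and they note that the best
known lower bounds make no use of rotations. Subexponential factors have been
gained in this range, see Xie and Ge \cite{XG2022}, and Schildkraut
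\cite{Sch2024}, whose bound of order $2^{-n}n\ln n$ holds for every symmetric
body.

Rotations have been taken into account in upper bounds. G.~Fejes T\'oth, Fodor
and V\'{\i}gh \cite{FTFV2015} proved that $\delta(B_1^n)$ is exponentially
small even if the cross-polytopes are oriented arbitrarily. It is also known
that rotations can help a symmetric body, as the ellipsoid packings of
A.~Bezdek and W.~Kuperberg \cite{BK1991} show. Here we use them to cross the
value $p=2$.

\begin{theorem}\label{main}
There is an $\eps_0>0$ with the following property. If $0<\eps<\eps_0$ and
$p=2-\eps$, then for all sufficiently large $n$
$$\delta(B_p^n)\geq 2^{-n}\exp\left(\frac{\eps\,n}{150\ln^{3/2}(1/\eps)}\right).$$
\end{theorem}

The gain in the exponent has the same order in $\eps$ as the one that Elkies,
Odlyzko and Rush obtain for $p=2+\eps$, cf.\ \cite{SSSZ2020}*{Section 3.2}.
The interval of exponents that we reach is short, and it does not contain
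$p=1$.

The phenomenon is not special to $\ell_p$ balls. By a {\em potential} we mean a
convex function $V:\R\to[0,\infty)$ with $V(0)=0$ and $V(t)\to\infty$ as
$|t|\to\infty$. Put
$$Z=\int_\R e^{-V(t)}dt,\qquad E=\frac1Z\int_\R V(t)e^{-V(t)}dt,\qquad
\chi(\omega)=\frac1Z\int_\R e^{i\omega t-V(t)}dt,$$
and consider the convex bodies
$$K_V^n=\{x\in\R^n: V(x_1)+\dots+V(x_n)\leq nE\}.$$
For $V(t)=|t|^p$ the body $K_V^n$ is homothetic to $B_p^n$. We measure the gain
over $2^{-n}$ by
$$\gamma(V)=\liminf_{n\to\infty}\frac1n\ln\bigl(2^n\delta(K_V^n)\bigr).$$

\begin{theorem}\label{general}
Let $H:\R\to\R$ have a $1$-Lipschitz derivative, and let $H(0)=H'(0)=0$. Assume
that $H$ is not the restriction of an entire function, and put
$V_\eps(t)=t^2+\eps H(t)$. Then
$$\lim_{\eps\to0}\frac{\gamma(V_\eps)}{\eps^2}=+\infty.$$
In particular, $\gamma(V_\eps)>0$ for all sufficiently small $\eps\neq0$ of
either sign.
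\end{theorem}

The function $H$ need not be even, so the bodies in Theorem~\ref{general} need
not be centrally symmetric. For such bodies the Minkowski--Hlawka theorem does
not even give $2^{-n}$.

The construction is described in the next section. We apply it to $\ell_p$
balls in Section~3 and to the bodies of Theorem~\ref{general} in Section~4.
First we explain the obstacle at $p=2$ and how it will be avoided. The following
subsection is not used in the proofs.

\subsection{Lower bound using translates}
Elkies, Odlyzko and Rush take the centres of the bodies from a dilate of
$\Z^n$, and they count the points of this lattice in a ball by means of a theta
series. After Poisson summation, their bound for $V(t)=|t|^p$ reads
\begin{equation}\label{EOR}
\gamma(V)\geq-\ln\sum_{j\in\Z}\chi(j\omega),\qquad \omega>0.
\end{equation}
The term $j=0$ equals $1$. For $p>2$ the function $\chi$ takes negative values,
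and $\omega$ can be chosen so that the sum is less than $1$. For $p\leq2$ the
function $e^{-|t|^p}$ is positive definite \cite{Scho1938}, hence $\chi\geq0$,
and \eqref{EOR} gives nothing. In other words, every periodic fluctuation in
the distribution of the centres makes collisions more likely.

However, for $p<2$ the effect of a fluctuation depends strongly on its
direction. A wave of large frequency $\omega$ along a coordinate axis is felt
with weight $\chi(\omega)$, which is of order $\omega^{-1-p}$. Along the
diagonal of a coordinate plane the weight is the much smaller
$\chi(\omega/\sqrt2)^2$. We therefore use two orientations in each of $n/2$
coordinate planes. Bodies turned by $45^\circ$ carry a wave that they hardly
feel, and the unturned bodies are placed preferentially in its troughs. Mixing
orientations has a price, since differently oriented bodies collide more
easily. For $p=2-\eps$ this price is only $O(\eps^2)$, while the gain is almost
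linear in $\eps$.

\section{The deletion method and its extension}
We follow the random form of the argument of Gilbert and Varshamov: choose
bodies independently, and discard one from each intersecting pair. The
probability of an intersection is estimated by an exponential moment, which
corresponds to the theta series of \cite{EOR1991}. The new element is that the
orientations are random too and depend on the positions.

Let $V$ be a potential. Let $R_0$ be the identity of $\R^2$, and let $R_1$ be
the rotation by $\pi/4$. For $x\in\R^2$ and $j\in\{0,1\}$ write
$$W(x)=V(x_1)+V(x_2),\qquad W_j(x)=W(R_j^{-1}x).$$
The interaction of two orientations is described by
\begin{equation}\label{Phi}
\Phi_{jk}(y)=\min_{h\in\R^2}\frac{W_j(h+y)+W_k(h-y)}{2},\qquad y\in\R^2.
\end{equation}
Let $\rho_0,\rho_1$ be continuous non-negative functions on $\R^2$, periodic
with respect to $\ell_0\Z^2$, such that $\rho_0+\rho_1$ has mean value $1$.
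Their correlation functions are
$$P_{jk}(y)=\frac1{\ell_0^2}\int_{[0,\ell_0]^2}\rho_j(c)\rho_k(c+2y)\,dc .$$
Note that $P_{jk}\geq0$ and $P_{jk}(y)=P_{kj}(-y)$. Finally, put
\begin{equation}\label{J}
J=\frac1{Z^2}\sum_{j,k\in\{0,1\}}\int_{\R^2}P_{jk}(y)e^{-\Phi_{jk}(y)}dy .
\end{equation}

\begin{proposition}\label{deletion}
For every potential $V$ and all $\rho_0,\rho_1$ as above,
$$\gamma(V)\geq-\frac12\ln J\geq\frac{1-J}{2}.$$
\end{proposition}

\begin{proof}
We may assume that $J$ is finite. Fix $m\geq1$ and $L>0$, and let
$$K=\{x\in\R^{2m}: V(x_1)+\dots+V(x_{2m})\leq L\}.$$
We regard $\R^{2m}$ as a product of $m$ planes. Let $\ell$ be a large multiple
of $\ell_0$, and let $Q=[0,\ell]^2$. Choose $(c_1,j_1),\dots,(c_m,j_m)$
independently from $Q\times\{0,1\}$ with the probability density
$\rho_j(c)/\ell^2$. This determines a random congruent copy
$$\Bigl\{(z_1,\dots,z_m)\in(\R^2)^m:\ \sum_{b=1}^mW_{j_b}(z_b-c_b)\leq L\Bigr\}$$
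of $K$.

Take a second, independent copy with data $(c'_b,k_b)$, and suppose that the two
copies have a common point $z$. With $y_b=(c'_b-c_b)/2$ and
$h_b=z_b-(c_b+c'_b)/2$ we have $z_b-c_b=h_b+y_b$ and $z_b-c'_b=h_b-y_b$.
Averaging the two defining inequalities gives
$$\sum_{b=1}^m\Phi_{j_bk_b}(y_b)\leq L.$$
By Markov's inequality and the independence of the $m$ planes, the probability
of this event is at most
$$e^L\Biggl(\frac1{\ell^4}\sum_{j,k}\int_Q\int_Q\rho_j(c)\rho_k(c')
e^{-\Phi_{jk}((c'-c)/2)}dc'\,dc\Biggr)^m.$$
Extend the inner integration to $\R^2$ and substitute $c'=c+2y$. We find that
the two copies intersect with probability at most
$$\tau=e^L\left(\frac{4Z^2J}{\ell^2}\right)^m.$$

Now take $N=\lfloor1/\tau\rfloor$ independent copies. The expected number of
intersecting pairs is at most $\binom N2\tau\leq N/2$. Hence for some outcome at
least $N/2$ pairwise disjoint copies remain after one member of each
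intersecting pair is removed. They lie in a cube of side $\ell+2D$, where
$D=\max_{x\in K}|x|$. We tile space with this cube and let $\ell\to\infty$. Thus
there are packings of $K$ in which the number of bodies per unit volume is at
least
\begin{equation}\label{number}
\tfrac13\,e^{-L}(4Z^2J)^{-m}.
\end{equation}

We apply this with $m=\lfloor n/2\rfloor$ and $L=nE$. If $n$ is even, then
$K=K_V^n$. If $n$ is odd, then $K_V^n\subset K\times I$, where the interval
$I=\{t:V(t)\leq nE\}$ has length $O(n)$ because $V$ grows at least linearly.
In this case we stack layers of the packing of $K$. In both cases
\eqref{number} yields
\begin{equation}\label{almost}
\delta(K_V^n)\geq \vol(K_V^n)\,e^{-nE}\,Z^{-n}\,2^{-n}J^{-n/2}e^{-o(n)}.
\end{equation}

It remains to estimate the volume. Let $\xi_1,\dots,\xi_n$ be independent with
density $e^{-V}/Z$. The variables $V(\xi_i)$ have mean $E$ and finite positive
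variance. By the central limit theorem, the probability of
$$nE-\sqrt n\leq V(\xi_1)+\dots+V(\xi_n)\leq nE$$
tends to a positive limit. This probability is at most
$\vol(K_V^n)Z^{-n}e^{-nE+\sqrt n}$. Therefore
$\vol(K_V^n)\geq Z^ne^{nE-o(n)}$, and \eqref{almost} gives the first inequality
of the proposition. The second is $\ln J\leq J-1$.
\end{proof}

Taking $h=0$ in \eqref{Phi} shows that
$\Phi_{jk}(y)\leq\frac12(W_j(y)+W_k(-y))$. The price of mixing orientations is
the amount by which equality fails. We say that $V$ has {\em defect at most
$\eta$} if
\begin{equation}\label{defect}
\Phi_{jk}(y)\geq(1-\eta)\,\frac{W_j(y)+W_k(-y)}2
\qquad\text{for all } y\in\R^2,\ j,k\in\{0,1\}.
\end{equation}
For a frequency $\omega>0$, write
\begin{equation}\label{chi01}
\chi_0=\chi(\omega),\qquad \chi_1=|\chi(\omega/\sqrt2)|^2 .
\end{equation}
The next lemma turns any difference between these two numbers into a gain.

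\begin{lemma}\label{wave}
Let $V$ have defect at most $\eta$, where $0\leq\eta\leq1/4$. Then for all
$\omega>0$ and $0\leq s\leq1/2$,
$$\gamma(V)\geq\frac{s}{32}|\chi_0-\chi_1|-\frac{s^2}{16}\chi_1-3\eta .$$
\end{lemma}

\begin{proof}
Choose a complex number $a_0$ with $|a_0|=1/2$ and
$$\overline{a_0}\,(\chi_0-\chi_1)=-\tfrac12|\chi_0-\chi_1|,$$
and put $a_1=s-a_0$. Then $|a_1|\leq1$, so the functions
$$\rho_j(x)=\tfrac12\bigl(1+\re(a_je^{i\omega x_1/2})\bigr),\qquad j=0,1,$$
are non-negative. They are periodic with $\ell_0=4\pi/\omega$, and their sum has
mean value $1$. Their correlation functions are
\begin{equation}\label{P}
P_{jk}(y)=\tfrac14+\tfrac18\re\bigl(\overline{a_j}a_ke^{i\omega y_1}\bigr)
\in\bigl[0,\tfrac38\bigr].
\end{equation}

By \eqref{defect} and the inequality of arithmetic and geometric means,
$$e^{-\Phi_{jk}(y)}\leq\tfrac12e^{-(1-\eta)W_j(y)}+\tfrac12e^{-(1-\eta)W_k(-y)}.$$
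Since $P_{jk}(y)=P_{kj}(-y)$, the two terms contribute equally to \eqref{J}.
Hence
$$J\leq\frac1{Z^2}\sum_{j,k}\int_{\R^2}P_{jk}(y)e^{-(1-\eta)W_j(y)}dy .$$
As $W_j$ is convex and vanishes at the origin,
$(1-\eta)W_j(y)\geq W_j((1-\eta)y)$. Consequently, the non-negative function
$e^{-(1-\eta)W_j}-e^{-W_j}$ has integral at most
$$\bigl((1-\eta)^{-2}-1\bigr)Z^2\leq4\eta Z^2.$$
Together with \eqref{P}, this gives
\begin{equation}\label{J2}
J\leq\frac1{Z^2}\sum_{j,k}\int_{\R^2}P_{jk}(y)e^{-W_j(y)}dy+6\eta .
\end{equation}

The first coordinate of $R_1x$ is $(x_1-x_2)/\sqrt2$. Therefore, with the
notation \eqref{chi01},
$$\frac1{Z^2}\int_{\R^2}e^{i\omega y_1}e^{-W_j(y)}dy=\chi_j,\qquad j=0,1.$$
Inserting \eqref{P} into \eqref{J2} and using $a_0+a_1=s$, we obtain
\begin{align*}
J&\leq1+\frac s8\,\re\bigl(\overline{a_0}\chi_0+\overline{a_1}\chi_1\bigr)+6\eta\\
&=1+\frac s8\,\re\bigl(\overline{a_0}(\chi_0-\chi_1)\bigr)+\frac{s^2}8\chi_1+6\eta\\
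&=1-\frac s{16}|\chi_0-\chi_1|+\frac{s^2}8\chi_1+6\eta .
\end{align*}
The lemma follows from Proposition~\ref{deletion}.
\end{proof}

\section{The case of the $n$-dimensional $\ell_p$ ball}
In this section $V(t)=|t|^p$, where $p=2-\eps$ and $0<\eps\leq1/2$. Let
$q=p/(p-1)\leq3$ be the conjugate exponent. We first show that the defect is of
second order in $\eps$.

\begin{lemma}\label{lp-defect}
The potential $|t|^{2-\eps}$ has defect at most $\eps^2$.
\end{lemma}

\begin{proof}
Inequality \eqref{defect} is trivial for $y=0$. Let $y\neq0$, and let
$u=y/|y|$, where $|\cdot|$ is the Euclidean norm. For $r>0$ put
$$f_j(r)=|(R_j^{-1}u)_1|^r+|(R_j^{-1}u)_2|^r .$$
Then $f_j(2)=1$, $f_j(p)\geq1$ and $W_j(\pm y)=|y|^pf_j(p)$.

Young's inequality states that $|t|^p\geq vt-(p-1)|v/p|^q$ for all real $t$ and
$v$. We apply it to the two coordinates of $R_j^{-1}x$, taking for $v$ the
corresponding coordinates of $\pm p|y|^{p-1}R_j^{-1}u$. Since $(p-1)q=p$, this
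gives
$$W_j(x)\geq\pm p|y|^{p-1}\langle u,x\rangle-(p-1)|y|^pf_j(q),\qquad x\in\R^2.$$
Use the upper sign for $W_j(h+y)$ and the lower sign for $W_k(h-y)$. The terms
containing $h$ cancel, and so
\begin{equation}\label{dual}
\Phi_{jk}(y)\geq\frac{|y|^p}2
\Bigl(\bigl(p-(p-1)f_j(q)\bigr)+\bigl(p-(p-1)f_k(q)\bigr)\Bigr).
\end{equation}

For $0<x\leq1$ we have $x^r\ln^2x\leq4/(er)^2$. Hence $f_j''(r)\leq1/2$ for
$r\geq3/2$. We expand $f_j(p)$ and $f_j(q)$ about $r=2$. As $p-2=-\eps$ and
$q-2=\eps/(p-1)$, the linear terms cancel in the following combination:
$$f_j(p)+(p-1)f_j(q)\leq p+\frac14\Bigl(\eps^2+\frac{\eps^2}{p-1}\Bigr)
=p+\frac{q\eps^2}4\leq p+\eps^2 .$$
Thus
$$p-(p-1)f_j(q)\geq f_j(p)-\eps^2\geq(1-\eps^2)f_j(p),$$
and \eqref{dual} implies \eqref{defect} with $\eta=\eps^2$.
\end{proof}

Next we estimate $\chi$. The first two derivatives of $e^{-|t|^{p}}$ with
respect to $\eps$ are
$$|t|^p\ln|t|\;e^{-|t|^p}\qquad\text{and}\qquad
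(|t|^{2p}-|t|^p)\ln^2|t|\;e^{-|t|^p}.$$
The second has bounded $L^1$ norm for $3/2\leq p\leq2$. Put
$g(t)=t^2\ln|t|\,e^{-t^2}$. Taylor's formula gives, uniformly in $\omega\in\R$,
\begin{equation}\label{expansion}
Z\chi(\omega)=\sqrt\pi\,e^{-\omega^2/4}
+\eps\int_\R g(t)\cos\omega t\,dt+O(\eps^2).
\end{equation}
In particular, $Z=\sqrt\pi+O(\eps)$.

On $(0,\infty)$ we have $g(0+)=g'(0+)=0$, $g''(t)=O(|\ln t|)$ as $t\to0$, and
$g'''(t)=2e^{-t^2}/t+g_1(t)$ with an integrable function $g_1$. Three
integrations by parts, in which all boundary terms vanish, show that
$$\int_\R g(t)\cos\omega t\,dt=\frac2{\omega^3}\int_0^\infty g'''(t)\sin\omega t\,dt .$$
By Dirichlet's integral and the Riemann--Lebesgue lemma, the last integral tends
to $\pi$. Therefore
\begin{equation}\label{tail}
\int_\R g(t)\cos\omega t\,dt=\frac{2\pi+o(1)}{\omega^3}
\qquad\text{as }\omega\to\infty .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
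Let $\eps\to0$, and put
$$\Lambda=\ln(1/\eps),\qquad \omega=\sqrt{4\Lambda+8\ln\Lambda}.$$
Then $e^{-\omega^2/4}=\eps\Lambda^{-2}$ and $\omega^3=(8+o(1))\Lambda^{3/2}$. By
\eqref{expansion} and \eqref{tail},
$$\chi_0=\Bigl(\frac{\sqrt\pi}4+o(1)\Bigr)\frac{\eps}{\Lambda^{3/2}} .$$
Formula \eqref{expansion} also gives
$\chi(\omega/\sqrt2)=O(e^{-\omega^2/8}+\eps)$, and hence
$$\chi_1=O\bigl(\eps\Lambda^{-2}+\eps^2\bigr)=o\bigl(\eps\Lambda^{-3/2}\bigr).$$
We apply Lemma~\ref{wave} with $s=1/2$ and, by Lemma~\ref{lp-defect}, with
$\eta=\eps^2$. The result is
$$\gamma(V)\geq\frac{|\chi_0-\chi_1|}{64}-\frac{\chi_1}{64}-3\eps^2
=\Bigl(\frac{\sqrt\pi}{256}+o(1)\Bigr)\frac{\eps}{\Lambda^{3/2}} .$$
Since $\sqrt\pi/256>1/150$ and $K_V^n$ is homothetic to $B_p^n$, the theorem
follows.
\end{proof}

\section{Using other perturbations of the ball}
The preceding proof used two properties of $|t|^{2-\eps}$: the defect is
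$O(\eps^2)$, and the first-order term of $\chi$ decays more slowly than a
Gaussian. Both are shared by the potentials of Theorem~\ref{general}.

\begin{proof}[Proof of Theorem~\ref{general}]
Let $|\eps|\leq1/2$ and $V=V_\eps$. Since $H'$ is $1$-Lipschitz and
$H(0)=H'(0)=0$, the function $V(t)-\frac34t^2$ is convex and non-negative, and
$|H'(t)|\leq|t|$. Thus $V$ is a potential, and for $x,h\in\R^2$
\begin{gather*}
W_j(x)\geq\tfrac34|x|^2,\qquad |\nabla W_j(x)-2x|\leq|\eps|\,|x|,\\
W_j(x+h)\geq W_j(x)+\langle\nabla W_j(x),h\rangle+\tfrac34|h|^2 .
\end{gather*}
The vector $v=\nabla W_j(y)+\nabla W_k(-y)$ therefore satisfies
$|v|\leq2|\eps||y|$, and
\begin{align*}
\Phi_{jk}(y)-\frac{W_j(y)+W_k(-y)}2
&\geq\min_h\Bigl(\tfrac12\langle v,h\rangle+\tfrac34|h|^2\Bigr)
=-\frac{|v|^2}{12}\\
&\geq-\frac{\eps^2|y|^2}3\geq-\eps^2\,\frac{W_j(y)+W_k(-y)}2 .
\end{align*}
Hence $V$ has defect at most $\eps^2$.

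As $|H(t)|\leq t^2/2$, we may differentiate under the integral sign to get
$$\chi(\omega)=e^{-\omega^2/4}+\eps\psi(\omega)+O(\eps^2),$$
where
$$\psi(\omega)=\frac1{\sqrt\pi}\int_\R(\mu-H(t))e^{-t^2}e^{i\omega t}dt,\qquad
\mu=\frac1{\sqrt\pi}\int_\R H(t)e^{-t^2}dt .$$
It follows that $\chi_1=e^{-\omega^2/4}+O(|\eps|)$ and
$\chi_0-\chi_1=\eps A(\omega)+O(\eps^2)$, with
$$A(\omega)=\psi(\omega)-2e^{-\omega^2/8}\,\re\psi(\omega/\sqrt2).$$

Fix $\omega>0$, and take $s=\frac14|\eps A(\omega)|e^{\omega^2/4}$ in
Lemma~\ref{wave}. This choice is admissible for small $|\eps|$, and it gives
\begin{equation}\label{second-order}
\liminf_{\eps\to0}\frac{\gamma(V_\eps)}{\eps^2}\geq
\frac{|A(\omega)|^2e^{\omega^2/4}}{256}-3 .
\end{equation}

Suppose that the right hand side of \eqref{second-order} is bounded for
$\omega>0$. The function $\psi$ is bounded and
$\psi(-\omega)=\overline{\psi(\omega)}$, so
$\psi(\omega)=O(e^{-\omega^2/8})$ on the whole line. Fourier inversion then
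extends $(\mu-H(t))e^{-t^2}$, and hence $H$, to an entire function, contrary to
our assumption. Thus the right hand side of \eqref{second-order} is unbounded in
$\omega$, which proves the theorem.
\end{proof}

\section{Concluding remarks}
Rotations are indispensable in our argument. Let $V(t)=|t|^p$ with
$1\leq p\leq2$, and suppose that only one orientation is used, so that
$\rho_1=0$. Then $\Phi_{00}=W$. If
$\rho_0(x)=\sum_\nu\widehat\rho(\nu)e^{i\langle\nu,x\rangle}$ is the Fourier
series of $\rho_0$, then
$$J=\sum_\nu|\widehat\rho(\nu)|^2\chi(2\nu_1)\chi(2\nu_2)\geq|\widehat\rho(0)|^2=1,$$
and Proposition~\ref{deletion} gives no gain. The same computation applies if
the planes are replaced by blocks of any dimension. Whether translates of
$B_p^n$ can beat $2^{-n}$ exponentially for some $1\leq p\leq2$ remains open. As
no exponential upper bound close to $2^{-n}$ is known for translates, we do not
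claim that our packings are denser than all translative ones.

Our results bear on the high-dimensional version of Ulam's conjecture that the
ball is the worst convex body for packing. In dimension $3$, Kallus
\cite{Ka2014} proved that the ball is a local minimum among centrally symmetric
bodies. Theorem~\ref{main} and the theorem of \cite{EOR1991} together give the
following alternative. Either
$$\limsup_{n\to\infty}\delta(B^n)^{1/n}>\frac12,$$
or $\delta(B_p^n)/\delta(B^n)$ grows exponentially with $n$ for every $p>p_0$
other than $2$, where $p_0=2-\eps_0$. In the second case, by
Theorem~\ref{general}, the exponential rate also has a strict local minimum at
the ball along each of the families $V_\eps$.

The constant $\eps_0$ is effective, but the value that comes from our estimates
is very small, and we have made no attempt to optimize it or the constant
$1/150$. Proposition~\ref{deletion} extends with the same proof to blocks of
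higher dimension and to any finite set of rotations, and a numerical search over
such data may enlarge the interval. We do not know whether every $p>1$ can be
reached. For the cross-polytope the defect is not small, and we have found no
choice with $J<1$. Thus the gap between $2^{-n}$ and the upper bounds of
\cite{FTFV2015} is not narrowed here.

\end{document}
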